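\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dv}{div}

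\begin{document}
\title{Existence of secant planes on an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of secant planes to an arbitrary linear series on an arbitrary smooth complex curve. We prove that for $r\geq 3$, every $g^r_d$ with $d\geq 160r^3$ has secant planes of every type whose expected dimension is nonnegative. Thus, outside the plane, the curves in $\PP^r$ that miss an expected secant plane form a bounded family. In positive expected dimension we give a sharp existence criterion valid in all degrees. The proofs rest on positivity properties of Macdonald's secant numbers, for which we also obtain a Schubert-positive formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Kempf, Kleiman and Laksov, \emph{every} curve of genus $g$ carries a $g^r_d$ as soon as $\rho(g,r,d)=g-(r+1)(g-d+r)$ is nonnegative. One would like a similar statement for secant planes. An $e$-secant $(e-f-1)$-plane of a given $g^r_d$ amounts to an inclusion
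\begin{equation}\label{inclusion}
g^{k-1}_{d-e}+p_1+\dots+p_e\hookrightarrow g^r_d,\qquad k=r+1-e+f,
\end{equation}
and such inclusions are expected to depend on $\mu=e-kf$ parameters. However, $\mu\geq0$ does not always force existence: a smooth plane curve has no double point, and an elliptic quartic in $\PP^3$ has no trisecant line. When $\mu=0$, Macdonald's formula \cite[VIII.4]{ACGH} counts the inclusions virtually, but it is an alternating sum and it can vanish.

\medskip
For a \emph{general} curve much is known. Farkas \cite{Fa} computed the dimension of the space of inclusions as the ambient series varies, and Cela and Lian \cite{CL} determined when this space is nonempty. Cotterill \cite{Co} studied its enumerative geometry. Cotterill, He and Zhang \cite{CHZ} used chains of elliptic curves to obtain positive formulas when $\rho=\mu=0$, and they suggested a connection with Schubert calculus.

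\medskip
For a given series on an \emph{arbitrary} curve there are two classical results, both recalled in the introduction of \cite{Fa}. Put $\rho'=\rho(g,k-1,d-e)$. Secant planes exist if $\mu\geq0$, $\rho'\geq0$ and $g-d+r\leq1$ \cite[p.~356]{ACGH}. By a theorem of Coppens and Martens \cite[Theorem 1.2]{CM}, they also exist if $d\geq2e-1$ and $\mu\geq k-1$. For series with $g-d+r\geq 2$, neither result reaches the case $\mu=0$, which is the setting of the formulas of Cayley, Berzolari and Castelnuovo.

\medskip
Our main result, Theorem~\ref{main}, shows that smooth plane curves are the only exceptions of unbounded degree in a fixed projective space:
\begin{quote}
\emph{If $r\geq3$ and $d\geq160r^3$, then every $g^r_d$ on every smooth curve has an $e$-secant $(e-f-1)$-plane whenever $\mu\geq0$.}
\end{quote}
Here and below $f\geq 1$ and $k\geq 2$, the other cases being trivial. There is no hypothesis on the genus. Some hypothesis on the degree is necessary, since for every $r\geq3$ there are exceptions with $d=4r-3$. When $\mu>0$ we can dispense with it (Theorem~\ref{positive}):
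\begin{quote}
\emph{If $\mu>0$, then every $g^r_d$, with underlying line bundle $L$, has an $e$-secant $(e-f-1)$-plane, except possibly when $h^1(L)\leq1$ and $\rho'<0$.}
\end{quote}
The last case must be excluded, as a general curve has no $g^{k-1}_{d-e}$ when $\rho'<0$.

\medskip
The heart of the matter is the case $\mu=0$. We show that Macdonald's number is positive until $g$ reaches approximately $d^2/\xi_r$, where $\xi_r<4r$ is the largest zero of a Laguerre polynomial. A curve of larger genus lies on a surface of small degree. The gap between $\xi_r$ and $4r$ is just wide enough to force a ruling of this surface whose fibers supply the secant planes. The idea of playing a secant formula against genus bounds appears, for $k=2$, in the work of Eisenbud, Lange, Martens and Schreyer on Clifford dimension \cite{ELMS}. Our positivity argument is modeled on that of Heilmann and Lieb for matching polynomials \cite{HL}, with Young's lattice in place of a graph.

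\subsection{Roadmap}
Section~\ref{sec:basic} introduces the space of inclusions and its intersection numbers. Section~\ref{sec:pos} contains two positivity theorems for Macdonald numbers. The first, Theorem~\ref{schubert}, is a Schubert-positive formula valid whenever $\rho'\geq0$ and $g-d+r\geq 0$. The second, Theorem~\ref{laguerre}, is the Laguerre bound. In Section~\ref{sec:mu} we treat positive expected dimension, and in Section~\ref{sec:main} we prove the main theorem. Section~\ref{sec:ex} discusses the exceptions in low degree.

\section{Basic definitions}\label{sec:basic}

Throughout, $C$ is a smooth connected projective curve of genus $g$ over $\mathbb C$, and $\ell=(L,V)$ is a $g^r_d$ on $C$. It need not be complete or base point free. For an effective divisor $D$ we set $V(-D)=V\cap H^0(L(-D))$. We write $\ff hj=h(h-1)\cdots(h-j+1)$.

\begin{nt}
We fix integers $e$ and $f\geq1$ with $k:=r+1-e+f\geq2$, and put
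\[
\mu=e-kf,\qquad s=g-d+r,\qquad \rho'=\rho(g,k-1,d-e)=g-k(s+f).
\]
Then
\begin{equation}\label{r}
r=(k-1)(f+1)+\mu .
\end{equation}
In particular, $\mu\geq0$ implies $k\leq r$ and $e\leq2r$. An \emph{$(e,f)$-secant} of $\ell$ is an effective divisor $D$ of degree $e$ with $\dim V(-D)\geq k$. When $\ell$ is very ample, this means that $D$ lies in an $(e-f-1)$-plane.
\end{nt}

\subsection{The space of inclusions}
Let $C_m$ be the $m$th symmetric product, $\mathcal D\subset C_m\times C$ the universal divisor, $\pi$ the projection to $C_m$, and $L^{[m]}=\pi_*(L|_{\mathcal D})$. We denote the tautological subbundle of a Grassmannian by $\cS$.

\begin{defn}
The scheme $\cG_m(V)\subset C_m\times\Gr(k,V)$ is the zero locus of the evaluation map $\cS\to L^{[m]}$. Its points are the pairs $(D,W)$ with $W\subset V(-D)$.
\end{defn}

Put $q=m+k-\dim V$. Every component of $\cG_m(V)$ has dimension at least $m-kq$. The localized top Chern class of $\cS^\vee\otimes L^{[m]}$ is a cycle class $[\cG_m(V)]^{\rm vir}$ of dimension $m-kq$ on $\cG_m(V)$. For $m=e$ we have $q=f$, and $\ell$ has an $(e,f)$-secant exactly when $\cG_e(V)\neq\emptyset$.

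Fix $p\in C$. Let $x$ be the ample divisor $p+C_{m-1}\subset C_m$, and let $\theta$ be the pullback of the theta class under the map $D\mapsto L(-D)$ to $\Pic^{d-m}(C)$. The line bundle $\cL=L(-\mathcal D)\otimes\cO(x)$ is trivial on $C_m\times\{p\}$, so it is the pullback of the Poincar\'e bundle normalized at $p$. We use three facts from \cite[Chapters VII and VIII]{ACGH}:
\begin{enumerate}
\item $\int_{C_m}x^{m-j}\theta^j=\ff gj$;
\item $c(-R\pi_*\cL)=\exp\theta$ in cohomology;
\item for $n\gg0$, the dual of $\pi_*\cL(np)$ is the pullback of an ample bundle on $\Pic^{d-m}(C)$.
\end{enumerate}

\begin{lem}\label{nef}
Let $\cE$ be the rank $k$ bundle $\cS^\vee(-x)$ on $\cG_m(V)$.
\begin{enumerate}
\item[(a)] The $\mathbb Q$-twist $\cE\langle-\epsilon\theta\rangle$ is nef for all small rational $\epsilon\geq0$.
\item[(b)] The bundle $\cE$ has a section that vanishes exactly where $W\subset V(-D-p)$.
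\end{enumerate}
\end{lem}

\begin{proof}
On $\cG_m(V)$ the map $\cS\to\pi_*L$ factors through $\pi_*L(-\mathcal D)$. This makes $\cS(x)$ a subbundle of $\pi_*\cL(np)$, so (a) follows from fact (3). Evaluation at $p$ gives a map $\cS(x)\to\cL|_p=\cO$, which is the section in (b).
\end{proof}

\subsection{Macdonald numbers}
Let $\sigma_\la$ be the Schur polynomial of a partition $\la$ in the variables $t_1,\dots,t_k$. Put $\sigma=t_1+\dots+t_k$ and $u=1+\sigma$. Define polynomials $F_\la(h)$ by
\begin{equation}\label{F}
u^h\prod_{i=1}^k(1+t_i)^{-s}=\sum_\la F_\la(h)\,\sigma_\la ,
\end{equation}
and put $N(h)=F_{(f^k)}(h)$, where $(f^k)$ has $k$ rows of length $f$. The next lemma is Macdonald's computation with a Chern class inserted.

\begin{lem}\label{macdonald}
Suppose $q\geq0$, $0\leq i\leq k$, $j\geq 0$ and $i+j=m-kq$. Then
\[
\int_{[\cG_m(V)]^{\rm vir}}c_i(\cE)\,\theta^j=\ff gj\,F_\la(g-j),\qquad \la=((q+1)^i,q^{k-i}).
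\]
In particular, if $\mu=0$ and $N(g)\neq0$, then $\ell$ has an $(e,f)$-secant.
\end{lem}

\begin{proof}
Regard $\cS(x)$ as the tautological subbundle of $V\otimes\cO(x)$. By the Gysin formula for Grassmann bundles \cite[\S14.2]{Fu}, the class $c_i(\cE)\cap[\cG_m(V)]^{\rm vir}$ pushes forward on $C_m$ to $\det(\gamma_{\la_a+b-a})_{1\leq a,b\leq k}$. Here $\gamma_n$ is the $n$th Chern class of
\[
(L^{[m]}-V)\otimes\cO(x)=-s\,\cO(x)-R\pi_*\cL ,
\]
so that $\sum\gamma_nt^n=(1+xt)^{-s}\exp(\theta t)$. By the Cauchy and Jacobi--Trudi identities, the determinant is the coefficient of $\sigma_\la$ in $\exp(\theta\sigma)\prod_a(1+xt_a)^{-s}$. Multiply by $\theta^j$ and integrate using fact (1). The result follows, because $\sum_n\ff g{j+n}\sigma^n/n!=\ff gj\,u^{g-j}$.
\end{proof}

We identify the $t_i$ with the Chern roots of $\cS^\vee$ on the auxiliary Grassmannian $\mathbb G=\Gr(k,k+f)$. For a symmetric power series $\phi$, the coefficient of $\sigma_{(f^k)}$ in $\phi$ is then
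\begin{equation}\label{residue}
\int_{\mathbb G}\phi=\frac{(-1)^{\binom k2}}{k!}\Res_{t=0}\ \phi\,\prod_{i<l}(t_i-t_l)^2\,\frac{dt_1\cdots dt_k}{(t_1\cdots t_k)^{k+f}} .
\end{equation}
We abbreviate $\langle\phi\rangle=\int_{\mathbb G}\phi\prod_i(1+t_i)^{-s}$. Thus $N(h)=\langle u^h\rangle$.

\section{Positivity of Macdonald numbers}\label{sec:pos}

In this section we assume $\mu=0$, so that $e=kf$ and $r=(k-1)(f+1)$. We give two conditions under which the virtual number $N(g)$ of $(e,f)$-secants is positive.

\subsection{A Schubert-positive formula}

\begin{thm}\label{schubert}
We have
\[
N(g)=\int_{\mathbb G}(1-\sigma)^{-\rho'-1}\prod_{i=1}^k\bigl(1-(\sigma-t_i)\bigr)^{-s}.
\]
If $s\geq0$ and $\rho'\geq0$, then both factors are nonnegative combinations of Schubert classes, and $N(g)\geq\binom{\rho'+e}{e}\deg\mathbb G>0$.
\end{thm}

\begin{proof}
In \eqref{residue}, substitute $t_i=y_i/v$ with $v=1-\sum y_i$. Since $v$ is a unit, this preserves the residue. The Jacobian is $v^{-k-1}$, while $u=v^{-1}$ and $1+t_i=(v+y_i)/v$. The total exponent of $v$ is
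\[
-g+ks-k(k-1)+k(k+f)-(k+1)=-\rho'-1,
\]
which gives the formula. The $\sigma-t_i$ are the Chern roots of the globally generated bundle $\bigwedge^{k-1}\cS^\vee$. Hence each homogeneous part of $\prod_i(1-(\sigma-t_i))^{-1}$ is an effective class. Keeping only its constant term gives the lower bound.
\end{proof}

\begin{ex}
For trisecant lines of a curve of degree $12$ and genus $10$ in $\PP^4$ we have $(k,f,s,\rho')=(3,1,2,1)$ and $\mathbb G=\PP^3$. The integrand is $(1-2\sigma)^2(1-\sigma)^{-10}$, so $N(g)=40$. This agrees with the count in \cite[\S5]{CHZ}.
\end{ex}

\subsection{A recursion along Young's lattice}
The condition $\rho'\geq0$ bounds $g$ linearly in terms of $d$. We need a quadratic range.

Write $\nu\nearrow\la$ if $\la$ is obtained from $\nu$ by adding a box, and let $\ct(\la/\nu)$ be the content of that box, that is, its column minus its row. Let $M_\la$ be the irreducible representation of the symmetric group indexed by $\la$, and put
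\[
\Phi_\la(h)=\frac{|\la|!}{\dim M_\la}F_\la(h).
\]

\begin{prop}\label{recursion}
Let $\nu\nearrow\la$. There are numbers $w_\kappa\geq0$, indexed by the partitions $\kappa\nearrow\nu$ and independent of $h$, such that
\[
\Phi_\la(h)=\bigl(h-s-\ct(\la/\nu)\bigr)\Phi_\nu(h)-h\sum_{\kappa\nearrow\nu}w_\kappa\,\Phi_\kappa(h-1).
\]
They satisfy $\sum_\kappa w_\kappa=|\nu|-\ct(\la/\nu)$. Moreover, $w_\kappa=0$ if the two boxes of $\la/\kappa$ lie in the same row.
\end{prop}

\begin{proof}
Let $n=|\la|$ and $[n]=\{1,\dots,n\}$. Recall that the Jucys--Murphy element $X=\sum_{a<n}(a\ n)$ acts on the summand $M_\nu\subset M_\la$ by $\ct(\la/\nu)$; see \cite{OV}. For subsets $I,A\subset[n]$ define elements of the group algebra by
\[
\Omega_I=\sum_{\tau\in\mathfrak S_I}s^{{\rm cyc}(\tau)}\tau,\qquad
Z_A(h)=\sum_{I\subset A}(-1)^{|I|}\,\ff h{|A|-|I|}\,\Omega_I ,
\]
where ${\rm cyc}(\tau)$ is the number of cycles of $\tau$ on $I$. For $b\notin I$ we have $\Omega_{I\cup\{b\}}=(s+\sum_{a\in I}(a\ b))\Omega_I$. So $\Omega_I$ acts on a representation $M_\kappa$ of $\mathfrak S_I$ by $\prod_{\square\in\kappa}(s+\ct(\square))$. By the hook-content formula, this is $|\kappa|!/\dim M_\kappa$ times the coefficient of $\sigma_\kappa$ in $\prod_i(1-t_i)^{-s}$. Taking traces and applying Pieri's rule to \eqref{F}, we find that the central element $Z_{[n]}(h)$ acts on $M_\la$ by $\Phi_\la(h)$.

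For $I\subset[n-1]$, the terms of $Z_{[n]}(h)$ indexed by $I$ and $I\cup\{n\}$ add up to
\[
(-1)^{|I|}\,\ff h{n-1-|I|}\Bigl(h-s-X-\sum_{a\in[n-1]\setminus I}\bigl(1-(a\ n)\bigr)\Bigr)\Omega_I .
\]
Summing over $I$ gives
\[
Z_{[n]}(h)=(h-s-X)Z_{[n-1]}(h)-h\sum_{a<n}\bigl(1-(a\ n)\bigr)Z_{[n-1]\setminus\{a\}}(h-1).
\]
Let $\Pi_\nu$ and $\Pi_\kappa$ be the orthogonal projections of $M_\la$ onto $M_\nu$ and onto its summand $M_\kappa$. Apply $\tr(\Pi_\nu\,\cdot\,)/\dim M_\nu$ to the last identity. The $n-1$ terms of the sum are conjugate under $\mathfrak S_{n-1}$, which commutes with $\Pi_\nu$. We obtain the recursion, with
\[
w_\kappa=\frac{n-1}{\dim M_\nu}\tr\bigl(\Pi_\kappa(1-\tau)\bigr),\qquad\tau=(n-1\ \ n).
\]
These numbers are nonnegative, since $1-\tau$ is positive semidefinite. Their sum is the normalized trace of $n-1-X$ on $M_\nu$, which is $|\nu|-\ct(\la/\nu)$. Finally, $\tau$ acts trivially on $M_\kappa$ when $\la/\kappa$ lies in a single row.
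\end{proof}

\subsection{Comparison with Laguerre polynomials}
Let $\widehat L^{(a)}_n$ be the monic Laguerre polynomial of degree $n$ for the weight $X^a\exp(-X)$.

\begin{nt}
We denote by $\xi_r$ the largest zero of $\widehat L^{(1)}_{r-1}$.
\end{nt}

\begin{lem}\label{barrier}
Let $y>\sqrt{\xi_r}$. The rules
\[
\beta_1=y,\qquad\alpha_z=y-\frac z{\beta_{z-1}},\qquad\beta_z=y-\frac{z-1}{\alpha_z}\qquad(z\geq2)
\]
define positive numbers $\alpha_2,\dots,\alpha_r$ and $\beta_1,\dots,\beta_{r-1}$. They satisfy $\alpha_z\leq\beta_{z-1}$.
\end{lem}

\begin{proof}
Put $P_z=\widehat L^{(1)}_{z-1}(y^2)$ and $Q_z=y\widehat L^{(2)}_{z-1}(y^2)$. The contiguity relations \cite[\S5.1]{Sz} read
\[
yP_z=Q_z+(z-1)Q_{z-1},\qquad yQ_{z-1}=P_z+zP_{z-1}.
\]
By interlacing of zeros, $P_1,\dots,P_r$ are positive. By the second relation, so are $Q_1,\dots,Q_{r-1}$. Hence $\alpha_z=P_z/Q_{z-1}$ and $\beta_z=Q_z/P_z$ are positive.

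Starting from $\beta_2<\beta_1$, induction shows that both sequences decrease. Clearly $\alpha_2<\beta_1$. Suppose that $\alpha_{z+1}>\beta_z$ for some $z\geq2$. Then $\alpha_z>\beta_z$, so $(z+1)/\beta_z>(z-1)/\alpha_z$. This says that $\alpha_{z+1}<\beta_z$, a contradiction.
\end{proof}

\begin{thm}\label{laguerre}
If $\mu=0$ and $d\geq r+e+\sqrt{\xi_r\,g}$, then $N(g)>0$.
\end{thm}

\begin{proof}
Choose real numbers $G>g$ and $y>\sqrt{\xi_r}$ with $y\sqrt G\leq d-r-e+1$. For $\nu\nearrow\la\subset(f^k)$ set
\[
z=k-1+\nu_1+\dots+\nu_{k-1}.
\]
If the box $\la/\nu$ lies in row $i$, the total weight in Proposition~\ref{recursion} is
\[
|\nu|-\ct(\la/\nu)=z-(k-i)-(\nu_i-\nu_k).
\]
If $i=k$ this equals $z$, and $2\leq z\leq r$. If $i<k$ it is at most $z-1$, and $1\leq z\leq r-1$. We claim that for every integer $h$ with $\max(0,g-e+|\la|)\leq h\leq g$, we have $\Phi_\nu(h)>0$ and
\begin{equation}\label{claim}
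\frac{\Phi_\la(h)}{\sqrt G\,\Phi_\nu(h)}\geq
\begin{cases}\alpha_z&\text{if }i=k,\\ \beta_z&\text{if }i<k.\end{cases}
\end{equation}
The case $\la=(f^k)$, $h=g$ proves the theorem.

We argue by induction on $|\la|$. The positivity of $\Phi_\nu(h)$ follows from the inductive hypothesis and $\Phi_\emptyset=1$. Since $\ct(\la/\nu)\leq|\la|-1$, we have
\[
h-s-\ct(\la/\nu)\geq d-r-e+1\geq y\sqrt G .
\]
Let $\kappa\nearrow\nu$. Pieri's rule gives $F_\kappa(h)=F_\kappa(h-1)+\sum_{\kappa'\nearrow\kappa}F_{\kappa'}(h-1)$, and if $h\geq1$ all terms are positive by induction. So $h\Phi_\kappa(h-1)\leq G\,\Phi_\kappa(h)$, and this also holds for $h=0$. Proposition~\ref{recursion} now yields
\[
\frac{\Phi_\la(h)}{\sqrt G\,\Phi_\nu(h)}\geq y-\sum_\kappa w_\kappa\frac{\sqrt G\,\Phi_\kappa(h)}{\Phi_\nu(h)} .
\]
By induction, the last fraction is at most $1/\alpha_z$ if $\nu/\kappa$ lies in row $k$, and at most $1/\beta_{z-1}$ otherwise.

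If $i=k$, the first alternative has weight zero, so the right side is at least $y-z/\beta_{z-1}=\alpha_z$. If $i<k$ and $z\geq2$, then $\alpha_z\leq\beta_{z-1}$ shows that it is at least $y-(z-1)/\alpha_z=\beta_z$. If $z=1$, all weights vanish and it equals $\beta_1$. This proves \eqref{claim}.
\end{proof}

\begin{rem}
The constant $\xi_r$ is optimal. For $k=2$, give $d$ weight one and $g$ weight two. The leading part of Castelnuovo's formula for $N(g)$, as displayed in the introduction of \cite{Fa}, is then a positive multiple of $g^{r-1}\widehat L^{(1)}_{r-1}(d^2/g)$.
\end{rem}

\section{Secant planes in positive expected dimension}\label{sec:mu}

In this section we show that when $\mu=1$, the absence of secants forces $k+1$ intersection numbers to vanish, and that this is impossible unless $d-2r$ is small. The use of a base point at a fixed $p\in C$ together with ampleness is due to Fulton, Harris and Lazarsfeld \cite{FHL}; see also \cite{CM,AS}.

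\subsection{Relations among Macdonald numbers}
We integrate by parts in \eqref{residue}, as Aomoto did for the Selberg integral \cite{Ao}. Let $\psi_1,\dots,\psi_k$ be polynomials that $\mathfrak S_k$ permutes in the same way as the $t_i$. Put $\eta_i=t_i(1+t_i)\psi_i$ and $\eta=\sum\eta_i\partial_i$, where $\partial_i=\partial/\partial t_i$. Derivatives have no residue, so every symmetric $\phi$ satisfies
\begin{equation}\label{parts}
\langle\eta(\phi)+\phi\dv\eta\rangle=0,
\end{equation}
where
\[
\dv\eta=\sum_i\bigl(\partial_i\eta_i-(k+f)(1+t_i)\psi_i-st_i\psi_i\bigr)+2\sum_{i<l}\frac{\eta_i-\eta_l}{t_i-t_l}.
\]
This is a symmetric polynomial of degree at most $\deg\psi_i+1$.

Let $c_j$ be the $j$th elementary symmetric polynomial. Put
\[
J_j(h)=\ff hj\,\langle c_j\,u^{h-j}\rangle\qquad(0\leq j\leq k)
\]
and $J_{-1}=J_{k+1}=0$. Note that $J_0=N$.

\begin{lem}\label{descent}
Suppose that $\mu=1$, $h\neq0$ and $J_0(h)=\dots=J_k(h)=0$. Then $N(h-1)=0$. If moreover $h\neq r+s$, then $J_0(h-1)=\dots=J_k(h-1)=0$.
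\end{lem}

\begin{proof}
We first show that for all $h$ and all $0\leq j\leq k$,
\begin{multline}\tag{$R_j$}
\bigl(h-j(j+f+s-k)\bigr)J_j(h)-(j+1)J_{j+1}(h)\\
=h\bigl((k-j+1)(f+j-1)J_{j-1}(h-1)-(j-1)J_j(h-1)\bigr).
\end{multline}
Relation $(R_0)$ expresses the identity $u-\sigma=1$. For $j\geq1$ take $\psi_i=\partial_ic_j$. Then
\begin{gather*}
\sum_i\psi_i=(k-j+1)c_{j-1},\qquad\sum_it_i\psi_i=jc_j,\qquad\sum_it_i^2\psi_i=\sigma c_j-(j+1)c_{j+1},\\
\sum_{i<l}\frac{\eta_i-\eta_l}{t_i-t_l}=\binom{k-j+1}2c_{j-1}+\Bigl(j(k-j)+\binom j2\Bigr)c_j .
\end{gather*}
It follows that
\begin{align*}
\eta(u)&=uc_j+(j-1)c_j-(j+1)c_{j+1},\\
\dv\eta&=-(k-j+1)(f+j-1)c_{j-1}-j(j-1+f+s-k)c_j .
\end{align*}
Now $(R_j)$ is \eqref{parts} for $\phi=\ff hj\,u^{h-j}$.

Under the hypotheses of the lemma, $(R_0)$ gives $J_0(h-1)=0$. The relations $(R_2),\dots,(R_k)$ express the $J_j(h-1)$ with $j\geq2$ as multiples of $J_1(h-1)$. In particular, by \eqref{r},
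\[
J_2(h-1)=(k-1)(f+1)J_1(h-1)=(r-1)J_1(h-1).
\]
On the other hand, the combination $(R_1)-kf\,(R_0)$, evaluated at $h-1$, gives
\[
(h+r-s-2)J_1(h-1)=2J_2(h-1).
\]
Hence $(h-r-s)J_1(h-1)=0$, and the lemma follows.
\end{proof}

\begin{lem}\label{consecutive}
If $g\geq kf$, then $N(g),N(g-1),\dots,N(g-f)$ do not all vanish.
\end{lem}

\begin{proof}
Suppose they do. We show by induction on $m\leq kf$ that the functional $\Lambda_m(\phi)=\langle\phi\,u^{g-m}\rangle$ vanishes on symmetric polynomials of degree at most $m$. This is a contradiction, since $\Lambda_{kf}(c_k^f)=1$.

The case $m=0$ is the assumption $N(g)=0$. Let $m\geq1$. By induction, $\Lambda_m(u\phi)=0$ whenever $\deg\phi<m$. As $1=u-\sigma$, it suffices to treat homogeneous polynomials of degree $m$.

Let $p_a=\sum t_i^a$ with $1\leq a<m$, and let $\chi$ be symmetric and homogeneous of degree $m-a-1$. Apply \eqref{parts} with $\psi_i=\chi t_i^{a-1}$ and $\phi=u^{g-m+1}$. Since $\dv\eta$ has degree less than $m$, its contribution vanishes by induction. Since $g-m+1\neq0$, we get $\Lambda_m(\chi(p_a+p_{a+1}))=0$. Subtracting $\Lambda_m(u\chi p_a)=0$ gives
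\[
\Lambda_m\bigl(\chi(p_{a+1}-\sigma p_a)\bigr)=0 .
\]
So $\Lambda_m$ takes the same value on all products of power sums of total degree $m$. Therefore
\[
\Lambda_m(\phi)=\phi(1,0,\dots,0)\,\Lambda_m(\sigma^m)
\]
for every homogeneous symmetric $\phi$ of degree $m$. If $m\leq f$, then $\Lambda_m(\sigma^m)=\langle(u-1)^mu^{g-m}\rangle=0$ by assumption. If $m>f$, take $\phi=\sigma_{(m)}$. This class vanishes on $\mathbb G$, while $\sigma_{(m)}(1,0,\dots,0)=1$. So again $\Lambda_m(\sigma^m)=0$.
\end{proof}

\subsection{An existence theorem in all degrees}

\begin{thm}\label{positive}
Let $\ell=(L,V)$ be any $g^r_d$ on $C$, and assume $\mu\geq0$. Then $\ell$ has an $(e,f)$-secant in each of the following cases:
\begin{enumerate}
\item[(a)] $\rho'\geq0$;
\item[(b)] $h^1(L)\geq2$, and either $\mu>0$ or $\ell$ is incomplete.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $\ell$ is complete, so that $s=h^1(L)$. Projection from a general point of $C$ lowers each of $r,d,e,\mu$ by one, and preserves $k,f,s,\rho'$ and completeness. Adding this point to a secant of the projected series gives a secant of $\ell$. In case (a) we may therefore assume $\mu=0$, and Theorem~\ref{schubert} applies. In case (b) we may assume $\mu=1$. Put $c=d-2r$, so that $g=r+s+c$.

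\medskip
\emph{Case $c\geq f-1$.} Suppose that $\cG_e(V)=\emptyset$. By Lemma~\ref{nef}, the bundle $\cE$ on $\cG_{e-1}(V)$ has a nowhere vanishing section, and $\cE'=\cE\langle-\epsilon\theta\rangle$ is nef for some $\epsilon>0$. For every $k$-dimensional subvariety $Y\subset\cG_{e-1}(V)$ we get
\[
0=\int_Yc_k(\cE)=\sum_{j=0}^k\epsilon^j\int_Y\theta^jc_{k-j}(\cE').
\]
The class $\theta$ is semiample, and Chern classes of nef $\mathbb Q$-twisted bundles are numerically nonnegative \cite[Theorem 8.2.1]{La}. So every term on the right is zero. Taking linear combinations, $\int_Y\theta^jc_{k-j}(\cE)=0$ for all $j$.

The class $[\cG_{e-1}(V)]^{\rm vir}$ has dimension $k$, so it is an integral combination of such subvarieties. By Lemma~\ref{macdonald} and Pieri's rule, the integral of $\theta^jc_{k-j}(\cE)$ over it is $J_j(g)$. Hence $J_0(g)=\dots=J_k(g)=0$.

We have $g\geq r+f+1>kf$ and $g-f+1\geq r+s$. Applying Lemma~\ref{descent} successively to $h=g,g-1,\dots,g-f+1$, we obtain $N(g)=\dots=N(g-f)=0$. This contradicts Lemma~\ref{consecutive}.

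\medskip
\emph{Case $c\leq f-2$.} Since $h^0(L)$ and $h^1(L)$ are at least two, $C$ has Clifford index at most $c$. The gonality of a curve exceeds its Clifford index by at most three \cite{CM}. So $C$ carries a line bundle $A$ with $h^0(A)\geq2$ and degree $\gamma\leq c+3\leq f+1$. By \eqref{r},
\[
h^0(L\otimes A^{1-k})\geq r+1-(k-1)(f+1)>0 .
\]
A divisor $D\in|L\otimes A^{1-k}|$ satisfies $h^0(L(-D))=h^0(A^{k-1})\geq k$, and
\[
\deg D=2r+c-(k-1)\gamma\geq2r-3-(k-2)(f+1)=k(f+1)-1\geq e .
\]
Any subdivisor of $D$ of degree $e$ is an $(e,f)$-secant.

\medskip
\emph{Incomplete series.} We fix $k$ and $e$ and use induction on the codimension of $V$ in $H^0(L)$. Choose $V'\subset H^0(L)$ containing $V$ as a hyperplane. Passing to $V'$ replaces $(f,\mu)$ by $(f-1,\mu+k)$ and preserves $\rho'$. So $\cG_e(V')$ is nonempty, trivially if $f=1$ and by induction otherwise. Its components have dimension at least $k$.

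Inside $\cG_e(V')$, the scheme $\cG_e(V)$ is the zero locus of a section of $\cS^\vee$. Suppose it is empty. Then $\dim V'(-D)\leq k$ for all $D\in C_e$, so $\cG_e(V')\to C_e$ is injective and $x$ is ample on $\cG_e(V')$. By Lemma~\ref{nef}, $\cS^\vee=\cE(x)$ is ample. But every section of an ample bundle of rank $k$ on a projective variety of dimension at least $k$ has a zero \cite[\S8.2]{La}. This is a contradiction.
\end{proof}

\begin{cor}\label{4r}
Assume that $\mu\geq0$.
\begin{enumerate}
\item[(a)] If $C$ is general, a $g^r_d$ on $C$ has an $(e,f)$-secant if and only if $\rho'\geq0$.
\item[(b)] If $\mu>0$ and $d\geq4r$, every $g^r_d$ on every curve has an $(e,f)$-secant.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{positive}(a) and the Brill--Noether theorem. For (b) we may assume $h^1(L)\leq1$. Then $s\leq1$, so $\rho'=d-r-kf-(k-1)s\geq d-4r\geq0$.
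\end{proof}

\section{Secant planes of curves of large degree}\label{sec:main}

In this section we prove the main theorem. By Theorem~\ref{laguerre} it remains to treat curves of large genus. For $r\geq3$ put
\[
\delta_r=\Bigl\lceil\frac{2r^2}{r+4}\Bigr\rceil=2r-\Bigl\lfloor\frac{8r}{r+4}\Bigr\rfloor\leq2r-3 .
\]

\subsection{Surfaces of small degree}
Surfaces of small degree are known to be ruled by rational curves of low degree; see \cite{Re}. We need the following version.

\begin{lem}\label{ruling}
Let $r\geq3$, and let $\Sigma\subset\PP^r$ be an irreducible nondegenerate surface of degree $\delta<\delta_r$. There are a resolution $S\to\Sigma$ and a morphism from $S$ onto a smooth curve $B$ of genus less than $r$, whose general fiber $R$ is a smooth rational curve with $H\cdot R<r/2$. Here $H$ is the pullback of the hyperplane class.
\end{lem}

\begin{proof}
Start with any resolution $S$. The pullback of a general hyperplane section is a smooth irreducible curve $Y$ with $h^0(Y,H)\geq r$. As $\delta<2r-2$, Clifford's theorem shows that $H|_Y$ is nonspecial. So $g(Y)\leq\delta-r+1<r$. This will bound the genus of $B$, which $Y$ must dominate. By adjunction and the inequality $\delta<2r^2/(r+4)$,
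\[
t:=-K_S\cdot H\geq2r-\delta>4\delta/r .
\]
Since $H$ is nef, $K_S+\frac4rH$ is not pseudoeffective. By the cone theorem it is negative on some $K_S$-negative extremal ray.

If this ray is spanned by a $(-1)$-curve, contract it. The image of $H$ is nef. The image of $K_S+\frac4rH$ is not pseudoeffective, because $K_S+\frac4rH$ is the pullback of its image plus a positive multiple of the $(-1)$-curve. So we may repeat the process until we reach a ruled surface or $\PP^2$. In the first case the fibers satisfy $-2+\frac4rH\cdot R<0$, and we are done.

In the second case, write $H=m\Lambda-\sum m_iE_i$, where $\Lambda$ is the pullback of a line and the $E_i$ are the total exceptional divisors. We have $m<3r/4$ and $m_i\geq0$. As $H$ is nef, the largest multiplicity, say $m_1$, occurs at a proper point of $\PP^2$. (If $S=\PP^2$, blow up any point and take $m_1=0$.) The lines through that point form a fibration with $H\cdot R=m-m_1$. Since $t=3m-\sum m_i$,
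\[
\delta\geq m^2-m_1\sum m_i=m(m-3m_1)+m_1t .
\]
There are three possibilities.
\begin{enumerate}
\item If $m\leq3m_1$, then $H\cdot R\leq2m/3<r/2$.
\item If $m>3m_1$ and $t\leq2m$, then $\delta\geq\frac t2(m-m_1)$, so $H\cdot R\leq2\delta/t<r/2$.
\item If $t\geq2m$, then $\delta\geq m(m-m_1)\geq(H\cdot R)^2$. Here $\delta<2r^2/(r+4)\leq r^2/4$ if $r\geq4$, and $\delta\leq2<r^2/4$ if $r=3$. So again $H\cdot R<r/2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Curves of large genus}

\begin{lem}\label{gap}
For all $r\geq3$ we have $\xi_r\leq2\delta_r-\frac1{10}$.
\end{lem}

\begin{proof}
By \cite[Theorem 6.32]{Sz}, applied to $\widehat L^{(1)}_{r-1}$,
\[
\sqrt{\xi_r}<(4r)^{1/2}-1.85\,(4r)^{-1/6}.
\]
(Szeg\H{o}'s constant is $1.8557\ldots$.) Thus $4r-\xi_r>b(r):=3.7\,(4r)^{1/3}-1.85^2(4r)^{-1/3}$. The function $b$ is increasing, and evaluating it at left endpoints gives the following table.
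\[
\begin{array}{c|ccccc}
r&3&5,6&7,\dots,11&12,\dots,27&\geq28\\ \hline
4r-2\delta_r&6&8&10&12&14\\
\text{lower bound for }b(r)&6.9&8.7&10.1&12.5&17.1
\end{array}
\]
For $r=4$ we have $\delta_4=4$, and $\widehat L^{(1)}_3(X)=X(X-6)^2-24$ is positive for $X\geq7.8$.
\end{proof}

\begin{lem}\label{lift}
Let $C\subset\PP^r$, $r\geq3$, be a smooth curve of degree $d>m^3$. If its general projection to $\PP^3$ lies on a surface of degree at most $m$, then $C$ lies on an irreducible surface of degree at most $m$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=3$ being trivial. For $r\geq4$, a general projection of $C$ to $\PP^{r-1}$ lies on an irreducible surface of degree at most $m$. The cone over it is a threefold $T\supset C$ of degree at most $m$.

Each general projection $\varphi\colon\PP^r\dashrightarrow\PP^3$ gives a cone $X_\varphi\supset C$, which is a hypersurface of degree at most $m$. It does not contain $T$, since $\varphi|_T$ is dominant. So $C$ lies on an irreducible surface $\Sigma\subset T\cap X_\varphi$ of degree at most $m^2$. Now take a second projection $\varphi'$, general with respect to $\Sigma$. As $d>m^3$, B\'ezout's theorem forces $\Sigma\subset X_{\varphi'}$. Hence $\deg\Sigma=\deg\varphi'(\Sigma)\leq m$.
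\end{proof}

\begin{prop}\label{halphen}
Let $C\subset\PP^r$, $r\geq3$, be a smooth curve with $d\geq160r^3$ and $\xi_r\,g>(d-3r)^2$. Then $C$ lies on an irreducible surface of degree less than $\delta_r$.
\end{prop}

\begin{proof}
Write $\delta=\delta_r$, and suppose there is no such surface. By Lemma~\ref{lift}, a general projection of $C$ is a smooth curve in $\PP^3$ lying on no surface of degree less than $\delta$. Halphen's theorem, proved by Gruson and Peskine \cite{GP}, states that for $d>\delta(\delta-1)$ such a curve has genus at most $1+\frac d2(\frac d\delta+\delta-4)$. With Lemma~\ref{gap} this gives
\[
d^2-6rd<\xi_r\,g\leq\Bigl(2\delta-\frac1{10}\Bigr)\Bigl(\frac{d^2}{2\delta}+\frac{d\delta}2\Bigr)\leq d^2-\frac{d^2}{20\delta}+\delta^2d .
\]
So $d<20\delta(\delta^2+6r)<160r^3$, because $\delta\leq2r-3$. This is a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
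Let $r\geq3$ and $d\geq160r^3$. Then every $g^r_d$ on every smooth curve has an $(e,f)$-secant whenever $\mu\geq0$.
\end{thm}

\begin{proof}
Let $\ell$ be a counterexample with $r$ minimal. By Corollary~\ref{4r}(b) we have $\mu=0$.

We first show that $\ell$ is very ample. If not, there is an effective divisor $Z$ of degree two such that $V(-Z)$ contains a $g^{r-1}_{d-2}$, which we call $\ell'$. No $k$-dimensional space of sections of $\ell'$ vanishes on a divisor of degree $e-2$. This forces $f\geq2$, and says that $\ell'$ has no $(e-2,f-1)$-secant. The expected dimension of such secants is $k-2$. So $k=2$ by Corollary~\ref{4r}(b), and $r=3$ by minimality.

In that case $\ell'$ embeds $C$ as a smooth plane curve of degree $d-2$, with $L(-Z)=\cO_C(1)$. The bundle $K_C(-1)=\cO_C(d-6)$ is very ample, so Riemann--Roch gives $h^0(L)=h^0(\cO_C(1))=3$. This contradicts $\dim V=4$.

\medskip
We may thus regard $C$ as a smooth nondegenerate curve in $\PP^r$. By Lemma~\ref{macdonald} we have $N(g)=0$. Since $e\leq2r$, Theorem~\ref{laguerre} implies
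\begin{equation}\label{genus}
g>\frac{(d-3r)^2}{\xi_r}>\frac{(d-3r)^2}{4r}.
\end{equation}
By Proposition~\ref{halphen}, $C$ lies on an irreducible surface $\Sigma$ of degree less than $\delta_r$. Let $S\to B$ and $R$ be as in Lemma~\ref{ruling}.

A general hyperplane section of $\Sigma$ is an integral curve of degree less than $2r$, so it has fewer than $2r^2<d$ singular points. Hence $C$ does not lie in the singular locus of $\Sigma$, and it lifts to $S$. It is not contained in a fiber, since $H\cdot C>H\cdot R$. So $C\to B$ is finite, of degree $\gamma=C\cdot R$. Together with a general pencil in $\ell$, this map sends $C$ birationally onto a curve in $B\times\PP^1$. The Castelnuovo--Severi inequality gives
\[
g\leq\gamma\,g(B)+(\gamma-1)(d-1)\leq\gamma(d+r).
\]
Comparing with \eqref{genus}, we find that $\gamma>2r\geq e$.

Let $D$ be the divisor of degree $\gamma$ that a general fiber $R$ cuts on $C$. As $h^0(R,H)=H\cdot R+1$,
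\[
\dim V(-D)\geq r-H\cdot R>\frac r2=\frac{(k-1)(f+1)}2\geq k-1 .
\]
So any subdivisor of $D$ of degree $e$ is an $(e,f)$-secant, a contradiction.
\end{proof}

Recall that $\ell$ is \emph{$n$-very ample} if every effective divisor of degree $n+1$ imposes independent conditions on it.

\begin{cor}
\begin{enumerate}
\item[(a)] For each $r\geq3$, the smooth nondegenerate curves in $\PP^r$ that lack an $(e,f)$-secant for some $(e,f)$ with $\mu\geq0$ form a bounded family.
\item[(b)] Let $n\geq2$. On every curve of sufficiently large genus, the least dimension of an $n$-very ample linear series is $2n+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) holds because these curves have degree less than $160r^3$.

For (b), let $\ell$ be an $n$-very ample $g^r_d$ with $r\leq2n$. If $r=n$, then $C$ is a rational normal curve. Otherwise $r\geq3$, and $\ell$ has no $(n+1,1)$-secant although $\mu=2n-r\geq0$. So $d$, and hence $g$, is bounded in terms of $n$. Conversely, the $(n+1)$-secant $n$-planes of an $n$-very ample curve sweep out a variety of dimension at most $2n+1$. A general projection of such a curve to $\PP^{2n+1}$ is therefore still $n$-very ample.
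\end{proof}

\section{Missing secant planes in low degree}\label{sec:ex}

The following examples show that the hypotheses of Theorems~\ref{positive} and~\ref{main} cannot be dropped.

\begin{ex}
A smooth plane curve has no $(2,1)$-secant, although $\mu=0$. So Theorem~\ref{main} fails for $r=2$ in every degree.
\end{ex}

\begin{ex}
For each $r\geq3$, Eisenbud, Lange, Martens and Schreyer \cite{ELMS} constructed a half-canonical curve in $\PP^r$ of degree $4r-3$, genus $4r-2$ and gonality $2r$. It has no $(2r-2,r-1)$-secant, since the residual pencil would have degree at most $2r-1$. Here $\mu=0$, the series is complete, and $h^1(L)=r+1$. Thus Theorem~\ref{positive}(b) does not extend to complete series with $\mu=0$, and the bound $160r^3$ cannot be lowered below $4r-2$.
\end{ex}

\begin{rem}
We have not classified the exceptions in low degree. By Theorems~\ref{laguerre}, \ref{positive} and~\ref{main}, a series with $r\geq3$ and $h^1(L)\geq2$ that lacks an $(e,f)$-secant with $\mu\geq0$ is complete and satisfies
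\[
\mu=0,\qquad\rho'<0,\qquad d<r+e+\sqrt{\xi_r\,g},\qquad d<160r^3 .
\]
We do not know whether the last inequality can be improved to $d\leq4r-3$.
\end{rem}

\end{document}
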